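\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\mvc}{\textsc{Min-Vector Cycle Packing}\xspace}
\newcommand{\msc}{\textsc{Min-Sum Cycle Packing}\xspace}
\newcommand{\dsc}{\textsc{Shortest Cycle Packing}\xspace}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Packing and Hitting Short Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
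\maketitle

\begin{abstract}
By the Erd\H{o}s--P\'osa theorem, a graph without $k$ disjoint cycles has $\OO(k\log k)$ vertices that meet all cycles. We prove that the theorem survives, at the price of one logarithm, when an arbitrary upper bound is imposed on the length of the cycles. Given an edge-weighted graph, $k$ and $\ell$, one can find in polynomial time either $k$ disjoint cycles of length at most $\ell$, or $\OO(k\log^2 k)$ vertices that meet all such cycles. The bound depends neither on $\ell$ nor on the weights.

We use this theorem to determine the parameterized approximability of \mvc [Bentert et al., SODA 2025], which asks for $k$ disjoint cycles with individual length bounds. On general graphs, the problem is fixed-parameter tractable in $k$ if every bound may be exceeded by a factor of $2+\eps$, and it remains W[1]-hard for the factor $2-\eps$. We also give a $(2+\eps)$-approximation for \msc whose running time is $2^{\mathrm{poly}(k/\eps)}$ times a polynomial.
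\end{abstract}

\section{Introduction}

This paper is about the following problem of Bentert, Fomin, Golovach, Korhonen, Lochet, Panolan, Ramanujan, Saurabh and Simonov~\cite{PSC}.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\mvc\\[3pt]
\begin{tabular}{@{}p{0.08\textwidth}p{0.87\textwidth}@{}}
\emph{Input:} & A graph $G$, weights $w\colon E(G)\to\mathbb{Z}_{>0}$, and positive integers $\ell_1,\dots,\ell_k$.\\
\emph{Task:} & Find vertex-disjoint cycles $C_1,\dots,C_k$ with $w(C_i)\le \ell_i$ for all $i$.
\end{tabular}
\end{minipage}}
\end{center}

In the related problem \msc, one minimizes the total length of the $k$ cycles. \dsc is the special case in which every $\ell_i$ is the girth. All three problems can be solved in $n^{\OO(k^6)}$ time~\cite{PSC}. All three are also W[1]-hard when parameterized by $k$. This was shown in~\cite{PSC} for \msc, and recently by Agrawal et al.~\cite{AFG} for \dsc.

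Without length bounds, packing $k$ cycles is fixed-parameter tractable (FPT). The structural reason is the theorem of Erd\H{o}s and P\'osa~\cite{EP}: a graph with no $k$ disjoint cycles becomes a forest after the deletion of $\OO(k\log k)$ vertices. This raises two questions. Is there such a theorem for short cycles? And by how much must the lengths be relaxed to recover tractability?

For unit weights, the vertices of a maximal packing form a hitting set of size less than $k\ell$. But $\ell$ is not a parameter here, so we need a bound in terms of $k$ alone. There is reason to doubt that one exists, since Menger's theorem breaks down under a length bound~\cite{LNP}. For example, take the complete graph on $v_0,\dots,v_{2t}$ with $w(v_iv_j)=2|i-j|-1$. A $v_0$-$v_{2t}$-path with $e$ edges has length at least $4t-e$, with equality if it is monotone. Hence any two such paths of length at most $3t-1$ share an inner vertex, and yet $t$ inner vertices are needed to meet them all. Our first theorem shows that cycles behave differently.

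\begin{theorem}\label{thm:ep}
There is a polynomial-time algorithm that, given an edge-weighted graph $G$, an integer $k\ge2$ and a number $\ell>0$, returns either
\begin{itemize}
\item $k$ vertex-disjoint cycles, each of length at most $\ell$, or
\item a set $X$ of $\OO(k\log^2k)$ vertices such that $G-X$ has no cycle of length at most $\ell$.
\end{itemize}
The same holds for edge-disjoint cycles and sets of edges.
\end{theorem}

The hidden constant is absolute, and the same $\ell$ appears in both outcomes. The bound is optimal up to a factor of $\OO(\log k)$, because $\Omega(k\log k)$ vertices may be necessary when $\ell=w(G)$~\cite{EP}. Theorem~\ref{thm:ep} also gives polynomial-time approximation algorithms for packing and for hitting short cycles, with ratios that are polylogarithmic in the optimum (Corollary~\ref{cor:apx}).

We turn to the second question. An algorithm solves \mvc with \emph{stretch} $c$ if, whenever a solution exists, it returns vertex-disjoint cycles $C_1,\dots,C_k$ with $w(C_i)\le c\,\ell_i$ for all $i$. Since packing $k$ cycles is NP-hard, no stretch is achievable in polynomial time unless $\mathrm{P}=\mathrm{NP}$. We show that in FPT time the threshold is exactly~$2$. Throughout, $|I|$ is the encoding length of the input.

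\begin{theorem}\label{thm:vector}
For every $\eps\in(0,1]$, \mvc can be solved with stretch $2+\eps$ in time $f(k,\eps)\cdot|I|^{\OO(1)}$, where $f$ is computable. If all bounds $\ell_i$ are equal, then the running time is $2^{\OO(k^2\log^4(2k)/\eps)}\cdot|I|^{\OO(1)}$.
\end{theorem}

\begin{theorem}\label{thm:hard}
For every fixed $\eps\in(0,1]$, it is W[1]-hard, parameterized by $k$, to distinguish graphs that have $k$ vertex-disjoint cycles of length at most $\ell$ from graphs that have no $k$ vertex-disjoint cycles of length at most $(2-\eps)\ell$. This holds for unit edge weights.
\end{theorem}

For arbitrary bounds $\ell_i$, our function $f$ is a tower of exponentials of height $\OO(k)$. For the sum of the lengths we give a separate and much faster algorithm.

\begin{theorem}\label{thm:sum}
For every $\eps\in(0,1]$, \msc has a $(2+\eps)$-approximation algorithm with running time $2^{\mathrm{poly}(k/\eps)}\cdot|I|^{\OO(1)}$.
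\end{theorem}

\paragraph{Remarks on the model.} All algorithms are deterministic, and weights are encoded in binary. No assumption is made on the structure of $G$.

\subsection{Overview of the methods}

\subsubsection{The Erd\H{o}s--P\'osa theorem}
We first bound the fractional packing number. From a large fractional packing of short cycles we draw a sample in which few vertices are shared by three cycles. If the sampled cycles intersect rarely, then $k$ of them are disjoint. If they intersect often, then their union has many branch vertices relative to its total length. It therefore contains $k$ \emph{other} disjoint cycles that are short enough. This second case has no counterpart for paths with fixed ends.

By duality we obtain a small fractional hitting set, which we would like to round with the $\eps$-net theorem. The short cycles need not have bounded VC-dimension, but the cycles of length less than twice the girth do. So we double the girth repeatedly. A greedy argument first raises it to $\Omega(\ell/\log k)$, and the total cost of the remaining doublings is dominated by the bound for the last one.

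\subsubsection{The approximation algorithms}
Suppose first that all bounds equal $\ell$. We apply Theorem~\ref{thm:ep} with the bound $(2+\eps)\ell$. Either we are done, or we obtain a small set $X$ such that $G-X$ has girth more than $(2+\eps)\ell$. The set $X$ cuts a solution into few paths of length at most $\ell$. In $G-X$, all paths of this length from a given vertex form a tree, and any other short path blocks this tree only as $\OO(1/\eps)$ vertices would. This yields a bounded search tree.

With different bounds there is a new difficulty. The graph may have many disjoint cycles that are good enough for the large bounds, but the cycles needed for the small bounds may block all of them. We show that the blocking can always be confined to two short paths. We also compute a list of packings for the small bounds that can avoid any two vertices which a solution avoids. Then either some listed packing can be completed, or we learn parts of the solution whose removal allows us to raise the girth to the next scale.

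\subsection{Related Work}
Erd\H{o}s--P\'osa theorems are known for many restricted families of cycles. For cycles of length \emph{at least} $\ell$, the optimal bound is $\Theta(k\ell+k\log k)$~\cite{MNSW}, so there the dependence on $\ell$ is necessary. Gorsky, Hendrey and Huynh~\cite{GHH} study cycles whose lengths lie in a fixed set. In that setting finite sets are a trivial case, as the bound may depend on the set. We know of no earlier bound for short cycles in general graphs that is independent of $\ell$.

Krivelevich et al.~\cite{KNSVY} study the approximation of cycle packing without length bounds, and Lokshtanov et al.~\cite{LMSZ} give a fast FPT algorithm for it. Packing and hitting cycles of constant length are treated in~\cite{RR,KLN}. On planar graphs, \dsc has a constant-factor approximation~\cite{STV} and is FPT~\cite{PSC}, and its edge-disjoint version can be solved in single-exponential time~\cite{AFG}. To our knowledge, no FPT constant-factor approximation of the lengths was known on general graphs.

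Several of our tools are borrowed. Passing from packings to hitting sets through the fractional relaxation and $\eps$-nets is the scheme of Alon and Kleitman~\cite{AK}. The sampling argument is in the style of Clarkson and Shor~\cite{CS}. Lemmas~\ref{lem:dense} and~\ref{lem:frame} are weighted variants of the steps in Simonovits' proof of the Erd\H{o}s--P\'osa theorem~\cite{Sim}; see~\cite{BS} for the corresponding bound on a single cycle. The use of the Erd\H{o}s--Szekeres theorem in Lemma~\ref{lem:block} and the rings in Section~\ref{sec:lb} are adapted from~\cite{PSC}.

\section{Preliminaries}

We write $[p]=\{1,\dots,p\}$. Logarithms are binary. Length bounds and $\eps$ are rational.

\paragraph{Graphs.}
Graphs are finite, simple and undirected, with positive integer edge weights $w$. The \emph{length} $w(H)$ of a subgraph $H$ is the total weight of its edges. The \emph{girth} is the least length of a cycle, and it is infinite for a forest. \emph{Disjoint} means vertex-disjoint, and a \emph{packing} is a family of disjoint cycles. A path with a single vertex is \emph{trivial}. If $H$ has $c$ components, then $\mu(H)=|E(H)|-|V(H)|+c$ is the dimension of its cycle space. Deleting an edge lowers $\mu$ by at most one, and deleting a bridge does not change it.

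The union of two distinct paths with the same ends contains a cycle. This gives the first observation. For the second, delete an edge in the case of a cycle, and group the vertices by $\lfloor d/\sigma\rfloor$, where $d$ is the distance from the first vertex along the path.

\begin{observation}\label{obs:unique}
Let $P$ and $Q$ be paths such that $w(P)+w(Q)$ is less than the girth. Then any two common vertices are joined by the same subpath in $P$ and in $Q$. In particular, $P\cap Q$ is empty or a path.
\end{observation}

\begin{observation}\label{obs:split}
For $\sigma>0$, the vertices of a path or cycle of length at most $a$ can be partitioned into at most $\lfloor a/\sigma\rfloor+1$ subpaths of length at most $\sigma$.
\end{observation}

\paragraph{Hypergraphs.}
A \emph{fractional packing} assigns weights $x_C\ge0$ to the hyperedges so that the hyperedges through each vertex have total weight at most one. Its \emph{value} is $|x|=\sum_Cx_C$. By duality, the maximum value $\nu^*$ is the minimum weight of a fractional hitting set. The \emph{VC-dimension} is the largest size of a vertex set $Z$ on which the hyperedges leave all $2^{|Z|}$ traces. Unless stated otherwise, we regard cycles as hyperedges through their vertex sets.

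\paragraph{Parameterized Complexity.}
We follow the terminology of~\cite{book}. To \emph{guess} an object means to try all possibilities for it. Every packing is checked before it is returned, so wrong guesses do no harm.

\medskip
We use two known results. The first is the $\eps$-net theorem~\cite{HW} applied to an optimal fractional hitting set~\cite{BG,ERS}, with a deterministic construction of the net~\cite{BCM}.

\begin{proposition}\label{prop:net}
For every fixed $d$ there is a polynomial-time algorithm that, given a nonempty list of nonempty hyperedges with VC-dimension at most $d$, finds $\OO(\nu^*\log(2\nu^*))$ vertices that meet all of them.
\end{proposition}

\begin{proposition}[\cite{ES}]\label{prop:es}
A sequence of at least $r^2$ distinct numbers has a monotone subsequence of length $r$.
\end{proposition}

\section{Short cycles have the Erd\H{o}s--P\'osa property}

In this section we prove Theorem~\ref{thm:ep}. We treat vertex-disjoint cycles first and give the changes for edge-disjoint cycles at the end. The first lemma finds short cycles in a graph whose cycle space is large compared with its length.

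\begin{lemma}\label{lem:dense}
Let $H$ have maximum degree at most four, and let $r$ and $k$ be positive integers with $\mu(H)\ge r\ge12k\log(4r)$. Then one can find in polynomial time $k$ disjoint cycles in $H$, each of length at most $4w(H)\log(4r)/r$.
\end{lemma}

\begin{proof}
Put $\theta=2w(H)/r$, and let $\phi(H')=\mu(H')-w(H')/\theta$ for subgraphs $H'$ of $H$. Delete edges until $\mu=r$. Then $\phi\ge r/2$. We show that, as long as $\phi>0$, we can find a cycle of length at most $2\theta\log(4r)$ and pass to a subgraph disjoint from it, while $\phi$ drops by at most $6\log(4r)$. As $r/2\ge6k\log(4r)$, this can be done $k$ times.

The edges of a graph of minimum degree at least two are partitioned into \emph{segments}. A component that is a cycle is one segment. In the other components, the segments correspond to the edges of the multigraph obtained by suppressing the vertices of degree two. Deleting the edges of a segment lowers $\mu$ by at most one, because after the first deletion the other edges are bridges.

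Exhaustively delete vertices of degree at most one and the edges of segments of length at least $\theta$. Neither operation decreases $\phi$. Since $\phi>0$, the remaining graph is not empty. If one of its components is a cycle, we take this cycle and delete it. It is shorter than $\theta$, and $\phi$ drops by at most one.

Otherwise the graph is a subdivision of a multigraph with degrees three and four. If this multigraph has $n'$ vertices, then $r\ge\mu\ge n'/2$. Breadth-first search to depth $\lfloor\log n'\rfloor+1$ finds a cycle in it with $h\le2\log(2n')\le2\log(4r)$ edges. The corresponding cycle of $H$ has length at most $h\theta$. At most $3h$ segments meet it. We delete their edges and then the isolated vertices, which lowers $\phi$ by at most $3h\le6\log(4r)$.
\end{proof}

For the rest of the section, fix $G$, $k$ and $\ell$, and put $L=\lceil2\log k\rceil+24$. We may assume that $k$ is at most the size of $G$. Since $k\le2^{L/2-12}$, and $1764L^2\le2^{L/2+12}$ for $L\ge24$, we have
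\begin{equation}\label{eq:L}
\log(4r)\le L\qquad\text{for all } 1\le r\le k(21L)^2 .
\end{equation}
Cycles that are much shorter than $\ell$ can be hit greedily.

\begin{lemma}\label{lem:frame}
In polynomial time one can find either $k$ disjoint cycles of length at most $\ell$, or a set $X$ of at most $36kL$ vertices such that $G-X$ has girth more than $\ell/(4L)$.
\end{lemma}

\begin{proof}
Let $r=12kL$, and start with an empty graph $H$ and $X=\emptyset$. While $\mu(H)<r$ and $G-X$ has a cycle $C$ of length at most $\ell/(4L)$, add $C$ to $H$. Then add to $X$ one vertex of $C$ and all vertices of degree at least three in $H$.

The vertices of $C$ had degree at most two in $H$, so $H$ keeps maximum degree at most four. The cycle $C$ was not contained in $H$. Otherwise it would have been a component of $H$, hence one of the earlier cycles, and these meet $X$. Thus every round increases $\mu(H)$, and there are at most $r$ rounds.

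If we end with $\mu(H)\ge r$, then $w(H)\le r\ell/(4L)$. Lemma~\ref{lem:dense} and~\eqref{eq:L} now give $k$ disjoint cycles of length at most $\ell$. Otherwise $G-X$ has the required girth. All degrees in $H$ are at least two, so at most $2\mu(H)<2r$ of them exceed two. Hence $|X|\le3r$.
\end{proof}

The next lemma is the main step. It turns a large fractional packing into an integral one, which may consist of different cycles.

\begin{lemma}\label{lem:frac}
Let $0<\lambda\le\ell$ and $D=\lceil16L\lambda/\ell+4\sqrt L\rceil$. Given a fractional packing $x$ of cycles of length at most $\lambda$ with $|x|\ge64kD$, one can find in polynomial time $k$ disjoint cycles of length at most $\ell$.
\end{lemma}

\begin{proof}
Let $N=4kD$. Draw cycles $C_1,\dots,C_N$ independently from the distribution $x/|x|$. A fixed vertex lies on $C_i$ with probability at most $1/(16N)$. A \emph{fork} is a pair $(\{i,j\},v)$ such that $v$ has degree at least three in $C_i\cup C_j$. We consider three random variables:
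\begin{itemize}
\item $A$ is the number of forks;
\item $T$ is the number of ways to choose a fork $(\{i,j\},v)$ and an index $h\notin\{i,j\}$ with $v\in V(C_h)$;
\item $J$ is the number of pairs $\{i,j\}$ such that $C_i$ and $C_j$ intersect.
\end{itemize}
By independence, $\E[T]\le\E[A]/16$. Two intersecting cycles are equal or have a fork, and $\Pr[C_i=C_j]\le1/(16N)$ for $i\ne j$. Hence $\E[J]\le\E[A]+N/32$.

\smallskip
\noindent\textbf{Case 1} ($\E[A]\le8ND/5$): Fix an outcome with $J\le\E[J]$. The intersection graph of the sample has average degree at most $16D/5+1/16\le4D-1$. By Tur\'an's theorem it has an independent set of size $N/(4D)=k$, which the minimum-degree greedy algorithm finds.

\smallskip
\noindent\textbf{Case 2} ($\E[A]>8ND/5$): Fix an outcome with $A-7T\ge\frac9{16}\E[A]\ge ND/2$, and let $U=C_1\cup\dots\cup C_N$. Among the vertices of degree at least three in $U$, let $B_2$ consist of those on exactly two sampled cycles, and let $B_3$ consist of the others. Cycles are counted with multiplicity.

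A fork that does not contribute to $T$ has its vertex in $B_2$, and a vertex of $B_2$ belongs to only one fork. So $|B_2|\ge A-T$. Now let $v\in B_3$ lie on $p\ge3$ cycles. These do not all use the same two edges at $v$, so there are at least $p-1$ forks at $v$. They contribute at least $(p-1)(p-2)\ge2p/3\ge\deg_U(v)/3$ to $T$. Therefore $\sum_{v\in B_3}\deg_U(v)\le3T$.

The graph $H=U-B_3$ has maximum degree at most four and length at most $N\lambda$. All degrees in $U$ are at least two, so $|E(U)|-|V(U)|\ge|B_2|/2$. It follows that
\[
\mu(H)\ \ge\ |E(H)|-|V(H)|\ \ge\ \frac{|B_2|}2-3T\ \ge\ \frac{A-7T}{2}\ \ge\ \frac{ND}{4}\ =\ kD^2 .
\]
Let $r=kD^2$. As $4\sqrt L\le D\le21L$, inequality~\eqref{eq:L} gives $\log(4r)\le L$ and $r\ge12k\log(4r)$. By Lemma~\ref{lem:dense}, $H$ has $k$ disjoint cycles of length at most $4N\lambda L/(kD^2)=16L\lambda/D\le\ell$.

\smallskip
Each of $A$, $T$ and $J$ is a sum of polynomially many indicator variables, and each indicator depends on at most three samples. So the expectations can be computed, and the method of conditional expectations finds the outcomes in polynomial time.
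\end{proof}

\begin{lemma}\label{lem:vc}
If a graph has girth more than $\lambda/2$, then its cycles of length at most $\lambda$ can be listed in polynomial time, and their VC-dimension is bounded by an absolute constant.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:unique}, a path of length at most $\lambda/4$ is the unique shortest path between its ends. By Observation~\ref{obs:split}, each of our cycles consists of at most five such paths and the edges between them. It is thus determined by a sequence of at most ten vertices.

The trace of such a path on a set $Z$ is empty, or it is determined by the first and the last vertex of the path in $Z$. So the cycles leave at most $(|Z|^2+1)^5$ traces on $Z$. This is less than $2^{|Z|}$ when $|Z|\ge60$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ep}]
We stop as soon as some step returns $k$ disjoint cycles of length at most $\ell$. Let $h=\lceil\log(4L)\rceil$. Lemma~\ref{lem:frame} gives a set $X$ of size $\OO(kL)$ such that $G-X$ has girth more than $\ell/2^h$.

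For $i=h-1,\dots,0$, let $\lambda=\ell/2^i$ and $D_i=\lceil16L/2^i+4\sqrt L\rceil$. At the start of round $i$, the girth of $G-X$ is more than $\lambda/2$. We list the cycles of $G-X$ of length at most $\lambda$ by Lemma~\ref{lem:vc}, and compute a maximum fractional packing of them by linear programming. If its value is at least $64kD_i$, we apply Lemma~\ref{lem:frac}. Otherwise Proposition~\ref{prop:net} gives $\OO(kD_iL)$ vertices that meet all listed cycles. We add them to $X$, so that the girth of $G-X$ exceeds $\lambda$.

After the last round the girth of $G-X$ exceeds $\ell$, and
\[
|X|=\OO\Big(kL+kL\sum_{i=0}^{h-1}D_i\Big)=\OO\big(kL(L+\sqrt L\log L)\big)=\OO(k\log^2k).
\]

For the edge version we regard cycles as sets of edges, and the lemmas change as follows.
\begin{itemize}
\item Lemma~\ref{lem:dense} holds for edge-disjoint cycles without any degree bound, as we delete only the $h$ segments of the cycle itself.
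\item In Lemma~\ref{lem:frame}, let $X$ always be the set of edges of $H$ outside a spanning forest of $H$. Then $|X|=\mu(H)$, and no cycle of $G-X$ is contained in $H$.
\item In Lemma~\ref{lem:frac}, a fork is a triple $(\{i,j\},e,v)$, where $e$ is a common edge of $C_i$ and $C_j$, and $v$ is an end of $e$ of degree three in $C_i\cup C_j$. Now $T$ counts third cycles through $e$, and $J$ counts pairs with a common edge. The two expectation bounds and Case~1 are unchanged. In Case~2, fix an outcome with $A-T\ge\frac{15}{16}\E[A]\ge3ND/2$. The forks that do not contribute to $T$ give distinct pairs $(e,v)$. So the degrees in $U$ that exceed two sum to at least $A-T$, and $\mu(U)\ge(A-T)/6\ge kD^2$. We conclude with $H=U$.
\item In Lemma~\ref{lem:vc}, the trace of a cycle on an edge set $Z$ is determined by at most ten ends of edges of $Z$ and at most five further edges of $Z$. The number of traces is again polynomial in $|Z|$.
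\end{itemize}
The doubling argument then applies as before.
\end{proof}

\begin{corollary}\label{cor:apx}
Given $G$ and $\ell$, both a maximum packing and a minimum hitting set of the cycles of length at most $\ell$ can be approximated in polynomial time within a factor of $\OO(\log^2(\OPT+2))$. If $\ell$ is the girth, the factor for packing improves to $\OO(\log(\OPT+2))$.
\end{corollary}

\begin{proof}
Assume that some cycle has length at most $\ell$. Run Theorem~\ref{thm:ep} for $k=2,3,\dots$ until it returns a set $X$. We then know a packing of $k-1$ cycles, and both optima lie between $k-1$ and $|X|=\OO(k\log^2k)$. If $\ell$ is the girth, then Lemma~\ref{lem:vc} lets us compute a maximum fractional packing, whose value is $\nu^*\ge\OPT$. For $\nu^*$ above a constant, Lemma~\ref{lem:frac} with $\lambda=\ell$ gives $\Omega(\nu^*/\log\nu^*)$ disjoint cycles. Otherwise one cycle suffices.
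\end{proof}

\section{Packing short cycles with stretch $2+\eps$}

In this section we prove Theorems~\ref{thm:vector} and~\ref{thm:sum}. Section~\ref{sec:girth} deals with the case in which Theorem~\ref{thm:ep} returns a hitting set, and Section~\ref{sec:many} with the case in which it returns many cycles. The two algorithms follow.

\subsection{Routing in graphs of large girth}\label{sec:girth}

Let $0<\eps\le1$ and $\rho>0$, and let $H$ be a graph of girth more than $(2+\eps)\rho$. Put $\sigma=\eps\rho/2$ and $m=\lfloor2/\eps\rfloor+1$, so that the girth exceeds $2\rho+2\sigma$. A \emph{piece} is a path of length at most $\sigma$. Every path of length at most $\rho$ splits into at most $m$ pieces. It is also determined by its ends, so all such paths can be listed in polynomial time.

A \emph{request} is a triple $(A,B,\lambda)$ with $A,B\subseteq V(H)$ and $0<\lambda\le\rho$. A \emph{route} for it is a nontrivial path of length at most $\lambda$ with one end in $A$ and the other in $B$. A \emph{linkage} for requests $(A_i,B_i,\lambda_i)$, $i\in[q]$, consists of disjoint routes $P_1,\dots,P_q$, one for each request. In a \emph{relaxed linkage}, $P_i$ may have length up to $(1+\eps/2)\lambda_i$.

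We first show that one vertex of a linkage can be guessed from a small set.

\begin{lemma}\label{lem:anchor}
Given $q\ge1$ requests, one can compute in time polynomial in the input and $1/\eps$ a set $Z$ of at most $3mq(mq+3)$ vertices with the following property. For every set $S$ of at most two vertices, if some linkage avoids $S$, then some linkage avoids $S$ and meets $Z$.
\end{lemma}

\begin{proof}
Greedily choose disjoint routes for the first request, until there are three or no further route can be added. Split them into at most $3m$ pieces. For each of these pieces $Q$ and each $j\in[q]$, do the following. Order $Q$ from left to right. By Observation~\ref{obs:unique}, a route that meets $Q$ does so in a subpath, which we call its \emph{interval}. Choose routes $F_1,F_2,\dots$ for request $j$ that meet $Q$, and let $z_a$ be the right end of the interval of $F_a$. For $a>1$, the interval of $F_a$ must lie strictly to the right of $z_{a-1}$. Subject to this, $z_a$ is as far left as possible. Stop after $mq+3$ routes, or earlier if there is no candidate. Put all $z_a$ into $Z$.

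The routes $F_a$ chosen for one pair $(Q,j)$ are disjoint. Indeed, suppose that $F_a$ and $F_b$ intersect, where $a<b$. Then $F_a\cup F_b$ contains a $z_a$-$z_b$-path of length at most $2\rho$, which is a subpath of $Q$ by Observation~\ref{obs:unique}. But the edge of $Q$ to the right of $z_a$ lies in neither $F_a$ nor $F_b$. It follows that $F_a\cup Q\cup F_b$ is a tree. In this tree every path from $F_a$ to $F_b$ contains $z_a$ and has length at most $2\rho+\sigma$. Using Observation~\ref{obs:unique} again, we obtain that
\begin{equation}\label{eq:piece}
\text{every piece that meets both $F_a$ and $F_b$, where $a<b$, contains $z_a$.}
\end{equation}

Let $P_1,\dots,P_q$ be a linkage that avoids $S$. We may assume that it meets one of the routes chosen at the very beginning. If it does not, then three routes were chosen, since $P_1$ could otherwise be added. One of them avoids $S$ and can replace $P_1$. So let $P_j$ meet the piece $Q$, and suppose that the linkage avoids $Z$.

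If the process for $(Q,j)$ had stopped early, then the interval of $P_j$ would contain some $z_a$. To see this, take the last step $a$ at which $P_j$ was a candidate; then $z_a$ lies neither to the right nor to the left of the interval. Hence there are $mq+3$ routes $F_a$. The linkage splits into at most $mq$ pieces, and by~\eqref{eq:piece} each of them meets at most one $F_a$. The set $S$ meets at most two. So some $F_a$ avoids both $S$ and the linkage. Replacing $P_j$ by $F_a$ gives a linkage that avoids $S$ and contains $z_a$.
\end{proof}

Once one end of a path is known, a bounded number of candidates suffices.

\begin{lemma}\label{lem:tree}
Let $\cR$ be a family of paths of length at most $\rho$ that start at a vertex $v$, and let $s\ge0$ be an integer. One can compute in polynomial time a subfamily $\cR'$ of size at most $2^s$ with the following property. For any collection of at most $s$ pieces, if some path of $\cR$ avoids all of them, then so does some path of $\cR'$.
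\end{lemma}

\begin{proof}
Assume that $\cR\ne\emptyset$. Each vertex is reached from $v$ by at most one path of length at most $\rho$. So the union of $\cR$ is a tree $T$, which we root at $v$. Any two vertices of $T$ are joined in $T$ by a path of length at most $2\rho$. By Observation~\ref{obs:unique}, the vertices that a piece shares with $T$, if any, form a subtree of $T$. A path from the root meets this subtree if and only if it contains its top vertex. It is therefore enough to prove the property for sets $Y$ of at most $s$ vertices of $T$.

We construct a nonempty family $\cR'$ by induction on $s$. If $s=0$, keep any path. If some path is contained in all others, keep that path. Otherwise let $u$ be the last vertex common to all paths. The paths fall into $c\ge2$ classes according to their vertex after $u$. If $c>s$, keep one path from each of $s+1$ classes. If $c\le s$, apply induction to each class with the parameter $s-c+1$. We keep at most $2^s$ paths, since $s+1\le2^s$ and $c\,2^{s-c+1}\le2^s$.

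To check these last two cases, suppose that some path of $\cR$ avoids $Y$. Then $Y$ avoids the path from $v$ to $u$, so each vertex of $Y$ lies on paths of only one class. If $Y$ misses all paths of a class from which we kept a path, we are done. This always happens when $c>s$. Otherwise $c\le s$ and $Y$ meets every class. Then each class contains at most $s-c+1$ vertices of $Y$, and the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:linkage}
Given $q$ requests, one can compute in time $2^{\OO(q^2/\eps)}\cdot|I|^{\OO(1)}$ a list of $2^{\OO(q^2/\eps)}$ relaxed linkages with the following property. For every set $S$ of at most two vertices, if some linkage avoids $S$, then some member of the list avoids $S$.
\end{lemma}

\begin{proof}
For $q=0$ we list the empty linkage. Otherwise compute the set $Z$ of Lemma~\ref{lem:anchor}. Guess a vertex $v\in Z$, an index $i\in[q]$, and nonnegative multiples $\alpha,\beta$ of $\eps\lambda_i/4$ with $\alpha+\beta\le(1+\eps/2)\lambda_i$. Apply Lemma~\ref{lem:tree} with $s=mq+2$ to the nontrivial paths from $v$ to $A_i$ of length at most $\min\{\alpha,\rho\}$. Add the trivial path if $v\in A_i$, and call the result $\cR_A$. Define $\cR_B$ in the same way from $B_i$ and $\beta$.

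Guess $R_A\in\cR_A$ and $R_B\in\cR_B$ that share only $v$ and are not both trivial. Use $P=R_A\cup R_B$ for request $i$, and recurse on $H-V(P)$ with the other requests. There are $2^{\OO(q/\eps)}$ guesses on each of $q$ levels, and every completed branch gives a relaxed linkage.

Suppose that some linkage avoids $S$. By Lemma~\ref{lem:anchor} we may assume that one of its routes $P_i$ contains a vertex $v\in Z$. This vertex divides $P_i$ into a path $P_A$ to $A_i$ and a path $P_B$ to $B_i$. Let $\alpha$ and $\beta$ be their lengths, rounded up to multiples of $\eps\lambda_i/4$. If $P_A$ is trivial, let $R_A=P_A$. Otherwise note that $P_A$ avoids $S$, the path $P_B-v$ and the other $q-1$ routes. Together these split into at most $s$ pieces, so some nontrivial $R_A\in\cR_A$ avoids them too. In the same way we replace $P_B$ by a path $R_B\in\cR_B$ that avoids $S$, the path $R_A-v$ and the other routes. Then $P=R_A\cup R_B$ avoids $S$, and the other routes form a linkage in $H-V(P)$ that avoids $S$. The lemma follows by induction on $q$.
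\end{proof}

We now return to cycles. If a cycle contains $p\ge1$ vertices of a set $X$, then these divide it into $p$ \emph{links}. A link is a path between consecutive vertices of $X$, or the whole cycle if $p=1$. Its \emph{interior} is obtained by deleting the vertices of $X$. A link is \emph{proper} if its interior is not empty. Every other link is an edge of $G[X]$.

Given $X$, $\rho$ and positive bounds $\ell_1,\dots,\ell_j$, a packing $(C_1,\dots,C_j)$ is \emph{admissible} if every $C_i$ meets $X$ and has length at most $\ell_i$, and every proper link has length at most $\rho$.

\begin{lemma}\label{lem:list}
Let $G-X$ have girth more than $(2+\eps)\rho$. In time $2^{\OO(|X|^2/\eps)}\cdot|I|^{\OO(1)}$ one can compute a list $\cL$ of $2^{\OO(|X|^2/\eps)}$ packings $(C'_1,\dots,C'_j)$ such that
\begin{itemize}
\item[(i)] every $C'_i$ meets $X$ and has length at most $(1+\eps)\ell_i$, and its proper links have length at most $(1+\eps/2)\rho$;
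\item[(ii)] for every set $S$ of at most two vertices, if some admissible packing avoids $S$, then some packing of $\cL$ avoids $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Obtain $H$ from $G-X$ as follows. For every edge $xu$ with $x\in X$ and $u\notin X$, attach a new leaf to $u$ by an edge of weight $w(xu)$. Let $N_x$ be the set of leaves created for $x$. The girth does not change. The possible proper links from $x$ to $y$, where $x=y$ is allowed, correspond to the nontrivial paths from $N_x$ to $N_y$ in $H$. This correspondence preserves lengths, and two links have disjoint interiors if and only if their paths are disjoint.

For each $C_i$, guess the cyclic sequence of its vertices in $X$, and guess which of its links are proper. The guessed vertices must be distinct, and the links that are not proper must be distinct edges of $G[X]$. For each proper link, say from $x$ to $y$, guess its length rounded up to a multiple of $\eps\ell_i/(4|X|)$. Let $\lambda$ be the minimum of this number and $\rho$, and create the request $(N_x,N_y,\lambda)$. We keep a guess only if, for each $i$, the values $\lambda$ and the lengths of the other links of $C_i$ sum to at most $(1+\eps/4)\ell_i$.

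There are $(2|X|/\eps)^{\OO(|X|)}$ guesses, each with at most $|X|$ requests. For each guess we apply Lemma~\ref{lem:linkage} and turn every relaxed linkage into a packing. Since $(1+\eps/2)(1+\eps/4)\le1+\eps$, we have~(i). An admissible packing that avoids $S$ defines a guess that we keep, and a linkage that avoids $S\setminus X$. Some relaxed linkage listed for this guess avoids $S\setminus X$ too. Its packing uses the same vertices of $X$ as the admissible one, which gives~(ii).
\end{proof}

\subsection{Cycles that meet few paths}\label{sec:many}

Each of many disjoint cycles may meet all paths of a given family. The next lemma replaces them by slightly longer cycles that meet at most two of the paths.

\begin{lemma}\label{lem:block}
Suppose that we are given at most $b$ disjoint paths of length at most $\sigma$, and $2(b+1)^2k^2$ disjoint cycles of length at most $g$. Then one can find in polynomial time $k$ disjoint cycles of length at most $g+2\sigma$ whose union meets at most two of the paths.
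\end{lemma}

\begin{proof}
The cycles that meet at most one path fall into at most $b+1$ classes, according to the path they meet, if any. If a class has $k$ members, we return them. Otherwise more than $2(b+1)^2k^2-(b+1)k\ge4k^2\binom b2$ cycles meet at least two paths.

An \emph{ear} is a path that joins two different given paths and has no inner vertex on any given path. A cycle that meets two given paths contains two edge-disjoint ears, and hence an ear of length at most $g/2$. By the pigeonhole principle, some two given paths $Q$ and $Q'$ are joined by $4k^2$ disjoint ears of length at most $g/2$. Order these ears by their ends on $Q$. By Proposition~\ref{prop:es}, there is a subsequence $R_1,\dots,R_{2k}$ whose ends are also monotone on $Q'$. For $i\in[k]$, join $R_{2i-1}$ and $R_{2i}$ along $Q$ and along $Q'$. The resulting cycles are disjoint, have length at most $g+2\sigma$, and meet no given path other than $Q$ and $Q'$.
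\end{proof}

\subsection{FPT algorithm for \mvc}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
The case $k=1$ asks for a shortest cycle, so let $k\ge2$. Suppose first that all bounds equal $\ell$. Apply Theorem~\ref{thm:ep} with $k$ and $(2+\eps)\ell$. If it returns cycles, we are done. If it returns a set $X$, then every solution is admissible for $X$ and $\rho=\ell$. By Lemma~\ref{lem:list} with $S=\emptyset$, we find a suitable packing within the stated time.

For arbitrary bounds we achieve stretch $2+2\eps$, which is enough after halving $\eps$. Assume that $\ell_1\le\dots\le\ell_k$, and put $\ell_0=0$. Subdivide every edge, give both halves the weight of the edge, and double all bounds. This gives an equivalent instance in which every edge has an end of degree two. Fix a solution $(C_1,\dots,C_k)$.

A pair $(G',X)$ is \emph{$j$-good} if $G'$ is a subgraph of $G$ that contains $C_1,\dots,C_k$, and $G'-X$ has girth more than $(2+\eps)\ell_j$. The pair $(G,\emptyset)$ is $0$-good. We describe a branching step which, given a $j$-good pair, has a branch that finds either the required packing or a $(j+1)$-good pair.

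Let $\rho=\ell_j$. The packing $(C_1,\dots,C_j)$ is admissible for $X$, $\rho$ and $\ell_1,\dots,\ell_j$. Compute the list $\cL$ of Lemma~\ref{lem:list} in $G'$. For $j=0$, let $\cL$ consist of the empty packing. The list is not empty, so if $j=k$ we return one of its members. From now on let $j<k$ and $\sigma=\eps\ell_{j+1}/2$.

\smallskip
\noindent\emph{Strands.}
Let $W$ be the union of all packings in $\cL$. We partition $V(W)$ into paths of length at most $\sigma$, called \emph{strands}, such that
\begin{equation}\label{eq:strand}
\text{every packing of $\cL$ contains all or none of the vertices of each strand.}
\end{equation}
The packings have at most $\Lambda=|X|\cdot|\cL|$ links in total. Let $B$ consist of the vertices of $W$ that lie in $X$ or have degree at least three in $W$. By Lemma~\ref{lem:list}(i) and Observation~\ref{obs:unique}, the interiors of two links are disjoint or intersect in a path. A vertex of $B\setminus X$ lies on two links that use different pairs of edges at it, so it is an end of such a path. Thus $|B|\le|X|+\Lambda^2$.

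All vertices of $W-B$ have degree two in $W$. So a listed cycle that meets a component of $W-B$ contains this component, and the component is a subpath of one of its links. Hence there are at most $\Lambda(|B|+1)$ components, each of length at most $2\rho$. We split each of them into $\OO(1/\eps)$ strands by Observation~\ref{obs:split}, and we make every vertex of $B$ a strand of its own. Then~\eqref{eq:strand} holds, and the number $b$ of strands is bounded by a computable function of $|X|$ and $\eps$.

\smallskip
\noindent\emph{Branching.}
Call a strand \emph{full} if all its vertices lie on $C_1\cup\dots\cup C_j$. Guess which strands are full, and let $F$ be the set of their vertices. Apply Theorem~\ref{thm:ep} to $G'-F$, asking for $2(b+1)^2k^2$ cycles of length at most $(2+\eps)\ell_{j+1}$.

\smallskip
\noindent\textbf{Case 1} (we obtain cycles): Apply Lemma~\ref{lem:block} in $G'-F$ to these cycles and the strands that are not full. We obtain $k$ disjoint cycles of length at most $(2+2\eps)\ell_{j+1}$ whose union meets at most two strands, none of which is full. Each of these strands has a vertex outside $C_1\cup\dots\cup C_j$. By Lemma~\ref{lem:list}(ii), some packing of $\cL$ avoids these at most two vertices. By~\eqref{eq:strand} it avoids their strands. As all its vertices lie on strands, it is disjoint from the $k$ new cycles. We find such a packing by scanning $\cL$. We use it for the bounds $\ell_1,\dots,\ell_j$, and we use $k-j$ new cycles for the bounds $\ell_{j+1},\dots,\ell_k$. The stretch is at most $2+2\eps$.

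\smallskip
\noindent\textbf{Case 2} (we obtain a set $X'$): Every edge of a full strand has an end of degree two in $G$, and this end lies on $C_1\cup\dots\cup C_j$. So the solution contains all edges of the full strands. At an inner vertex of a full strand it therefore uses no other edge. Obtain $G''$ from $G'$ by deleting, at each such vertex, all edges that are not in its strand. Let $X''$ consist of $X'$ and the ends of the full strands. Then $G''$ contains the solution. No cycle of $G''-X''$ meets a full strand, so every such cycle lies in $G'-F-X'$. Hence $(G'',X'')$ is $(j+1)$-good.

\smallskip
In one step, both $|X''|$ and the number of branches are bounded by a computable function of $|X|$, $k$ and $\eps$. The time is bounded by such a function times a fixed polynomial. The recursion has depth at most $k$, which gives the running time $f(k,\eps)\cdot|I|^{\OO(1)}$.
\end{proof}

\subsection{Approximation for \msc}

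For the sum of the lengths we can afford to discard the two cycles that cause the blocking. A single length scale then suffices.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let $\eps\le1/4$. We give a procedure that, for any integer $\ell\ge\OPT$, returns $k$ disjoint cycles of total length at most $(2+7\eps)\ell$. If it fails for $\ell=w(G)$, then there is no packing. Otherwise binary search finds an integer $\ell$ such that it succeeds for $\ell$ and fails for $\ell-1$, where $0$ counts as a failure. Then $\ell\le\OPT$, and the theorem follows by rescaling $\eps$.

Put $\sigma=\eps\ell/k$, $b=\lceil3k/\eps\rceil$ and $M=2(b+1)^2k^2$. Apply Theorem~\ref{thm:ep}, asking for $M$ cycles of length at most $3\ell$. If it returns a set $X$, let $g=3\ell+1$. Otherwise binary search finds an integer $g\in[3\ell]$ such that the theorem returns $M$ cycles for the bound $g$ and a set $X$ for the bound $g-1$. For the bound $0$ we take $X=\emptyset$. In both cases $G-X$ has girth at least $g$, and $|X|$ is polynomial in $k/\eps$. Let $c=2+2\eps$ and $\rho=g/c$, so that this girth exceeds $(2+\eps)\rho$.

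Let $\cC$ be an optimal packing, and suppose that $w(\cC)\le\ell$. Call a cycle of $\cC$ \emph{large} if it is longer than $\rho$, and let $t$ be the number of large cycles. Define $\cK\subseteq\cC$ as follows. It contains all cycles that are not large. If no cycle of $\cC$ is longer than $3\rho$, then it also contains $\min\{t,4\}$ large cycles. We claim that
\begin{equation}\label{eq:sum}
\cK=\cC\qquad\text{or}\qquad w(\cK)+(k-|\cK|+2)\,g\le c\,w(\cC).
\end{equation}
If some cycle is longer than $3\rho$, then the large cycles have total length at least $(t+2)\rho=(t+2)g/c$, and the inequality follows. Otherwise we may assume that $t>4$. The four large cycles in $\cK$ have total length $K\ge4\rho$, so $K+2g=K+2c\rho\le cK$ because $c\ge2$. Each of the other $t-4$ large cycles has length at least $g/c$. This proves~\eqref{eq:sum}. Note also that if $g=3\ell+1$, then $\rho\ge\ell$ and $\cK=\cC$.

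Each large cycle of $\cK$ splits into at most four paths of length at most $\rho$. Let $Y$ be the set of their ends, so $|Y|\le32$. The other cycles of $\cK$ are shorter than $g$ and thus meet $X$. Guess $Y$, the number $j=|\cK|$, and the lengths of the cycles of $\cK$ rounded up to multiples of $\sigma$. Then $\cK$ is admissible for $X\cup Y$, $\rho$ and these bounds. Lemma~\ref{lem:list} gives a packing $\cK'$ of $j$ cycles with
\[
w(\cK')\le(1+\eps)\big(w(\cK)+\eps\ell\big)\le w(\cK)+3\eps\ell\le2\ell .
\]
If $j=k$, we return $\cK'$. Otherwise $g\le3\ell$, so we have $M$ disjoint cycles of length at most $g$. Split the cycles of $\cK'$ into at most $2\ell/\sigma+k\le b$ paths of length at most $\sigma$. Lemma~\ref{lem:block} gives $k$ disjoint cycles of length at most $g+2\sigma$ whose union meets at most two cycles of $\cK'$. We discard these at most two cycles and fill the packing up to size $k$ with new cycles. By~\eqref{eq:sum}, its length is at most
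\[
w(\cK)+3\eps\ell+(k-j+2)\,g+2k\sigma\ \le\ c\ell+5\eps\ell\ =\ (2+7\eps)\ell .
\]
There are $(2k/\eps)^{\OO(k)}\cdot|V(G)|^{32}$ guesses, and each takes time $2^{\mathrm{poly}(k/\eps)}\cdot|I|^{\OO(1)}$.
\end{proof}

\section{Lower bound for \mvc}\label{sec:lb}

As in~\cite{PSC}, we select vertices by rings with chords. The gap comes from a set of exactly $k$ vertices, called hubs, that every cycle of length below roughly $2\ell$ must meet.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from \textsc{Multicolored Clique}, which is W[1]-hard~\cite{book}. Let the color classes be $V_i=\{v^i_1,\dots,v^i_n\}$ for $i\in[h]$, where $h\ge4$. We construct a graph with \emph{light} and \emph{heavy} edges.
\begin{itemize}
\item For each ordered pair $(i,j)$ of distinct colors there is a \emph{zone} $Z_{ij}$. It is a path of light edges whose vertices are labelled $e_1,p_1,s_1,e_2,p_2,s_2,\dots,e_n,p_n,s_n$, in this order.
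\item For each $i$, arrange the $h-1\ge3$ zones $Z_{ij}$ cyclically. They form the \emph{ring} of $i$. Whenever $Z'$ follows $Z$ in a ring, add a \emph{hub}, and join it by light edges to $s_n$ in $Z$ and to $e_1$ in $Z'$. For each $a\in[n]$, add a heavy edge from $s_a$ in $Z$ to $e_a$ in $Z'$.
\item For each pair $i<j$, add a \emph{hub}, and join it by light edges to all vertices $p_a$ in $Z_{ij}$ and $Z_{ji}$. For each edge $v^i_av^j_b$ of the input, add a heavy edge from $p_a$ in $Z_{ij}$ to $p_b$ in $Z_{ji}$.
\end{itemize}
Let $k=3\binom h2$ be the number of hubs, and let $F$ be the number of light edges. Light edges have weight one, and heavy edges have weight $U=\lceil2F/\eps\rceil$. Put $\ell=U+F$, so that $(2-\eps)\ell<2U$.

Suppose that $v^1_{a_1},\dots,v^h_{a_h}$ form a clique. For consecutive zones $Z,Z'$ in the ring of $i$, take the cycle that runs from $s_{a_i}$ to $s_n$ in $Z$, passes the hub, runs from $e_1$ to $e_{a_i}$ in $Z'$, and returns along a heavy edge. These cycles are disjoint, and they leave $p_{a_i}$ free in every zone $Z_{ij}$. For each pair $i<j$, take the triangle formed by its hub and the free vertices of $Z_{ij}$ and $Z_{ji}$. We obtain $k$ disjoint cycles. Each has one heavy edge, and so has length at most $\ell$.

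Conversely, consider $k$ disjoint cycles of length less than $2U$. Each has at most one heavy edge. The zones are disjoint paths, and every heavy edge joins two different zones. So a cycle without a hub has at least two heavy edges. It follows that each of the $k$ cycles contains exactly one hub, and that every hub is used.

Consider the cycle through the hub between consecutive zones $Z$ and $Z'$. The rest of this cycle joins $Z$ to $Z'$ without using a hub, so its only heavy edge lies between these two zones. Since a ring has at least three zones, this edge joins $s_a$ in $Z$ to $e_a$ in $Z'$ for some $a$. We call $a$ the value of the cycle. The cycle covers $Z$ from $s_a$ to its end, and $Z'$ from its start to $e_a$. If the next cycle of the ring has value $a'$, then disjointness in $Z'$ forces $a\le a'$. Hence all cycles in the ring of $i$ have the same value $a_i$, and $p_{a_i}$ is the only vertex of $Z_{ij}$ that they leave free.

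Finally, consider the cycle through the hub of a pair $i<j$. The neighbors of the hub on this cycle are the free vertices of $Z_{ij}$ and $Z_{ji}$. The rest of the cycle joins them through free vertices of zones. No light edge joins two such vertices, so this part is a single heavy edge. Thus $v^i_{a_i}v^j_{a_j}$ is an edge for all $i<j$, and the input has a multicolored clique.

Since $U$ is polynomial in the size of the input, we can replace each heavy edge by a path of $U$ edges of weight one.
\end{proof}

\section{Conclusion}

We proved that cycles of length at most $\ell$ satisfy an Erd\H{o}s--P\'osa theorem with a bound that is nearly linear in $k$ and independent of $\ell$. We then showed that stretch $2$ is the threshold of fixed-parameter tractability for \mvc.

Some gaps remain. Theorem~\ref{thm:ep} is a factor of $\log k$ above the lower bound, and we were not able to close this gap. Is $\OO(k\log k)$ the truth? One may also ask for which planar graphs $H$ the theorem extends to minor models of $H$ of length at most $\ell$.

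Theorem~\ref{thm:hard} concerns the longest cycle of a packing, and it does not show that the ratio in Theorem~\ref{thm:sum} is optimal. What is the best ratio for \msc in FPT time? The reduction also uses cycles that are much longer than the girth. Can \dsc be solved with stretch $1+\eps$ in FPT time? Finally, we do not know whether stretch exactly $2$ is tractable, or whether Theorem~\ref{thm:vector} holds with $f(k,\eps)=2^{\mathrm{poly}(k/\eps)}$ for arbitrary bounds.

\end{document}
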